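\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}

\title{Short proofs of geometric specialness: elliptic K3 surfaces, Enriques surfaces, and algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartsch showed that connected algebraic groups, elliptic K3 surfaces and Enriques surfaces are geometrically special, and that they remain so after suitable puncturing.
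We give short proofs of these theorems.
For groups, the proof is a computation with tangent vectors followed by a generic translation.
For surfaces, we start from the same multisection as Bartsch, but use the Riemann--Hurwitz formula in place of intersection theory on elliptic surfaces.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Geometric specialness is a function field analogue of potential density of rational points, introduced by Javanpeykar and Rousseau \cite[Definition~1.7]{JR}.
We work over an algebraically closed field $k$ of characteristic zero.
Varieties, and in particular curves and surfaces, are integral, separated and of finite type over $k$.
Points are $k$-points, and density refers to the Zariski topology.

\begin{definition}
Let $s$ be a point of a variety $X$.
A \emph{covering set for $X$ through $s$} consists of a smooth curve $C$, a point $c \in C$, and a family of morphisms $\phi_i \colon C \to X$ with $\phi_i(c)=s$ whose graphs $\Gamma_{\phi_i}$ have dense union in $C \times X$.
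The variety $X$ is \emph{geometrically special} if the points which admit a covering set are dense in $X$.
\end{definition}

We give new proofs of the three main theorems of Bartsch's article \cite{Bar}.

\begin{alphtheorem}[Propositions \ref{prop:group} and \ref{prop:puncturedgroup}]\label{thm:A}
Every connected algebraic group $G$ is geometrically special.
When $k$ has infinite transcendence degree over $\mathbb{Q}$, so is $G \setminus \Delta$ for every closed subset $\Delta \subseteq G$ of codimension at least two.
\end{alphtheorem}

\begin{alphtheorem}[Corollary \ref{cor:k3}]\label{thm:B}
Every elliptic K3 surface $X$ has a dense open subset $V$ such that $X \setminus \Delta$ is geometrically special for all finite subsets $\Delta \subseteq V(k)$.
\end{alphtheorem}

\begin{alphtheorem}[Corollary \ref{cor:enriques}]\label{thm:C}
Every Enriques surface $X$ has a dense open subset $V$ such that $X \setminus \Delta$ is geometrically special for all finite subsets $\Delta \subseteq V(k)$.
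\end{alphtheorem}

The case $\Delta = \emptyset$ of Theorems \ref{thm:B} and \ref{thm:C} says that $X$ itself is geometrically special.
Since $V^\delta$ is a dense open subset of $X^\delta$ for each $\delta \geq 0$, they also contain the statements of \cite{Bar} about finite sets in general position.

\subsection{Motivation: Campana-special varieties and puncturing}

A smooth variety is expected to be geometrically special exactly when it is special in the sense of Campana \cite{Cam}; see \cite[Conjecture~1.8]{JR} and \cite{BJL}.
For smooth varieties, Campana's condition survives the removal of a closed subset of codimension at least two \cite[Theorem~G]{BJL}, so geometric specialness ought to survive it too.
This is a function field version of the puncturing problem of Hassett and Tschinkel \cite{HT}.
The theorems above are evidence for both expectations.
The case of unpunctured abelian varieties goes back to \cite[Proposition~3.1]{JR}.

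\subsection{Comparison with the earlier proofs}

For a group $G$, we keep Bartsch's maps: the monomials $g_1^{n_1} \cdots g_r^{n_r}$, restricted to a curve in $G^r$.
In \cite{Bar}, the curve passes through a second point at which the monomials take a dense set of values.
That point is constructed by an induction through normal subgroups, the density criterion \cite[Theorem~D]{BJL} is then applied, and the construction is redone in the punctured case.
We prescribe only the tangent direction of the curve at the identity, after which density of the graphs comes down to density of $\mathbb{Z}^d$ in $k^d$.
The punctured case requires no new construction, because a generic translate of the same covering set already misses $\Delta$.

For surfaces, we keep Bartsch's idea of composing the multiples of a non-torsion section with endomorphisms of the base, centred at a torsion value of the section.
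In \cite{Bar}, torsion values are found by intersection theory on minimal models, using the structure of the N\'eron--Severi group, the disjointness of torsion sections and the canonical bundle formula.
Covering sets are then built three times: for Jacobian fibrations, for non-Jacobian ones, and, by a sieve on torsion orders, for punctured surfaces.
We pull back to the multisection at the outset and make it the zero section.
General punctures then lie off the zero section, and one avoids them by replacing a section with a multiple.
The orders of the torsion values no longer matter.
We only need infinitely many such values, and Riemann--Hurwitz supplies them unless the surface is birational to a product, which we treat directly.

Our only input beyond textbook material is the theorem of Hassett and Koll\'ar on non-torsion multisections (Theorem~\ref{thm:HK}), which is also quoted without proof in \cite{Bar}.
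No result proved in \cite{Bar} or \cite{BJL} is used.
The new arguments also bypass two intermediate claims of \cite{Bar} that fail as stated; see Remarks \ref{rem:sl2} and \ref{rem:kummer}.

\section{Algebraic groups}

A covering set can be recognized from first derivatives at the base point, by the usual tangent cone argument.

\begin{lemma}\label{lem:tangent}
Let $s$ be a smooth point of a variety $X$, and let $\partial$ be a nonzero tangent vector at a point $c$ of a smooth curve $C$.
Let $\phi_i \colon C \to X$ be morphisms with $\phi_i(c)=s$.
If the vectors $d\phi_i(\partial)$ are dense in $T_sX$, then the $\phi_i$ form a covering set.
\end{lemma}
\begin{proof}
Otherwise some nonzero $f \in \mathcal{O}_{C \times X,(c,s)}$ vanishes on all the graphs.
Choose a local parameter $z$ at $c$ with $dz(\partial)=1$, and local parameters $x=(x_1,\dots,x_d)$ at $s$.
Let $f_m(z,x)$ be the nonzero homogeneous part of lowest degree $m$ in the Taylor series of $f$.
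If $w_i \in k^d$ is the coordinate vector of $d\phi_i(\partial)$, then $x \circ \phi_i = w_i z + O(z^2)$.
Restricting $f$ to $\Gamma_{\phi_i}$ therefore gives
\[ 0 = f_m(1,w_i)\,z^m + O(z^{m+1}). \]
The $w_i$ are dense, so $f_m(1,x)=0$.
By homogeneity $f_m=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:group}
A connected algebraic group $G$ has a covering set through each of its points.
\end{proposition}
\begin{proof}
We may assume $d = \dim G \geq 1$.
Let $v_1,\dots,v_d$ be a basis of the tangent space $T_eG$ at the identity.
Since $G^d$ is smooth, it contains a smooth locally closed curve $C$ through $c=(e,\dots,e)$ with tangent vector $\partial=(v_1,\dots,v_d)$.
For $n \in \mathbb{Z}^d$, define
\[ \phi_n \colon C \to G, \qquad (g_1,\dots,g_d) \mapsto g_1^{n_1}\cdots g_d^{n_d}. \]
Then $\phi_n(c)=e$.
The differential of the group law at $(e,e)$ is addition, so
\[ d\phi_n(\partial) = n_1v_1+\dots+n_dv_d. \]
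In characteristic zero these vectors are dense in $T_eG$.
By Lemma~\ref{lem:tangent}, $(\phi_n)$ is a covering set through $e$.
Hence $(s\phi_n)$ is a covering set through $s$ for every $s \in G(k)$.
\end{proof}

To puncture $G$, we use the dimension count behind Kleiman's theorem on general translates \cite{Kle}; compare \cite[\S4.6]{Gao} for a single curve in an abelian variety.

\begin{proposition}\label{prop:puncturedgroup}
Suppose that $k$ has infinite transcendence degree over $\mathbb{Q}$.
Then the complement of a closed subset $\Delta$ of codimension at least two in a connected algebraic group $G$ is geometrically special.
\end{proposition}
\begin{proof}
Keep the notation of the previous proof, and let $D_n$ be the closure of the image of
\[ \Delta \times C \to G, \qquad (x,t) \mapsto x\,\phi_n(t)^{-1}. \]
Then $\dim D_n \leq \dim\Delta+1 < \dim G$, and $s\phi_n$ avoids $\Delta$ whenever $s \notin D_n$.
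So it suffices to find, in any given dense open $U \subseteq G$, a point $s$ outside all the $D_n$.

Choose a finitely generated subfield $k_0 \subseteq k$ over which the group $G$ and the subschemes $\Delta$, $U$ and $C$ are defined.
Every $D_n$ is then defined over $k_0$.
By the hypothesis on $k$, the function field $k_0(G)$ embeds into $k$ over $k_0$.
The resulting point $s \in G(k)$ lies in no proper closed subset defined over $k_0$.
In particular, it lies in $U$ and in no $D_n$.
\end{proof}

\begin{remark}\label{rem:sl2}
The proof of \cite[Proposition~2.9]{Bar} moves the curve instead, and uses that the preimages of $\Delta$ under the monomial maps have codimension at least two.
This can fail: in $\mathrm{SL}_2$, the preimage of the point $-1$ under $g \mapsto g^2$ is the divisor of matrices of trace zero.
\end{remark}

\section{Elliptic K3 surfaces and Enriques surfaces}

We study the following property of a projective surface $X$:
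\begin{itemize}
\item[$(\star)$] there is a dense open $V \subseteq X$ such that $X \setminus \Delta$ is geometrically special for every finite, possibly empty, subset $\Delta \subseteq V(k)$.
\end{itemize}
We prove it for elliptic fibrations over an elliptic curve which have a section of infinite order.
Such surfaces dominate all elliptic K3 surfaces and all Enriques surfaces.

\subsection{Preliminaries}

By an \emph{elliptic fibration} we mean a morphism $f \colon Y \to B$, with $Y$ a smooth projective surface and $B$ a smooth projective curve, whose generic fiber is a smooth geometrically connected curve of genus one.
It is \emph{Jacobian} if a zero section has been chosen.
In that case $Y$ is an elliptic scheme over the open subset $B^\circ \subseteq B$ where the fibers are smooth.
The sections of $f$ are the $k(B)$-points of the generic fiber, and evaluating them at a point of $B^\circ$ is a group homomorphism.

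The first lemma is a punctured version of the descent of geometric specialness along dominant maps \cite[\S2]{JR}.

\begin{lemma}\label{lem:dominant}
Let $\rho \colon Y \dashrightarrow X$ be a dominant rational map of projective surfaces.
If $Y$ satisfies $(\star)$, then so does $X$.
\end{lemma}
\begin{proof}
Let $W \subseteq Y$ be an open set as in $(\star)$.
After shrinking $W$, the map $\rho$ restricts to a finite morphism from $W$ onto a dense open $V \subseteq X$.
Let $\Delta \subseteq V(k)$ be finite, with preimage $\Delta' \subseteq W$.
For a dense set of points $s \in W$, there is a covering set $(\phi_i \colon C \to Y \setminus \Delta')$ through $s$.
Each $\rho \circ \phi_i$ is defined near the base point and extends to a morphism $\psi_i \colon C \to X$.
As $\rho$ is dominant, the $\psi_i$ form a covering set through $\rho(s)$, and the points $\rho(s)$ are dense.
If $\psi_i(t) \in V$, then $\phi_i(t) \in W$ by the valuative criterion for $W \to V$.
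Hence $\psi_i$ avoids $\Delta$.
\end{proof}

The second lemma is all that we need in order to avoid punctures.

\begin{lemma}\label{lem:avoid}
For $j=1,\dots,l$, let $p_j$ and $y_j$ be elements of an abelian group $A_j$, with $y_j \neq 0$.
Then there is an $N \geq 1$ such that $np_j \neq y_j$ for all $j$ and all $n \in N\mathbb{Z}$.
\end{lemma}
\begin{proof}
By taking a common multiple, we may assume $l=1$.
If $p_1$ has finite order, let $N$ be that order.
Otherwise $np_1=y_1$ has at most one solution $n$.
Such a solution is nonzero, so any $N>|n|$ will do.
\end{proof}

\subsection{Torsion specializations of non-torsion sections}

We recall the classical finiteness theorem for the unit equation over function fields, together with its proof.

\begin{lemma}\label{lem:unit}
A smooth curve $T$ has only finitely many nonconstant morphisms $u \colon T \to \mathbb{P}^1 \setminus \{0,1,\infty\}$.
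\end{lemma}
\begin{proof}
Let $g$ be the genus of the smooth compactification of $T$, and let $\Sigma$ be its boundary.
The fibers of $u$ over $0$, $1$ and $\infty$ lie in $\Sigma$, so Riemann--Hurwitz gives $\deg u \leq 2g-2+|\Sigma|$.
This leaves finitely many possibilities for the divisors of $u$ and $1-u$.
These divisors determine $u$: if $u'=au$ and $1-u'=b(1-u)$ with $a,b \in k$, then $(a-b)u=1-b$, and so $a=b=1$.
\end{proof}

Statements like the next one are well known; see \cite{CDMZ} for much finer results.
For non-isotrivial fibrations, \cite[Remark~3.5]{Bar} obtains torsion values from Siegel's theorem.
Our argument is a variant of that one.
By using the whole $2$-torsion it needs only Lemma~\ref{lem:unit}, and it covers isotrivial fibrations as well.

\begin{proposition}\label{prop:torsion}
Let $Y \to B$ be a Jacobian elliptic fibration with a section $P$ of infinite order.
If $P(t)$ is torsion for only finitely many $t \in B^\circ$, then $Y$ is birational to $B \times F$ for some elliptic curve $F$.
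\end{proposition}
\begin{proof}
Let $A$ be the generic fiber, an elliptic curve over $K=k(B)$.
Over some finite Galois extension $L/K$, there is an isomorphism of elliptic curves $\alpha$ from $A_L$ to a Legendre curve
\[ y^2=x(x-1)(x-\lambda), \qquad \lambda \in L \setminus \{0,1\}. \]
Let $T \to B^\circ$ be a smooth curve with function field $L$.
After deleting finitely many points of $T$, we may assume that $\lambda$ omits $0,1,\infty$, that $\alpha$ extends to an isomorphism of elliptic schemes over $T$, and that $P$ is torsion at no point of $T$.

For $n \geq 1$, write $\alpha(nP)=(x_n,y_n)$.
The $x_n$ are pairwise distinct, because $x_n=x_m$ implies $nP=\pm mP$.
Since $2nP$ vanishes nowhere on $T$, the function $x_n$ differs from $0$, $1$, $\lambda$ and $\infty$ at every point of $T$.
Thus both $x_n$ and $x_n/\lambda$ map $T$ to $\mathbb{P}^1 \setminus \{0,1,\infty\}$.
By Lemma~\ref{lem:unit}, both are constant for large $n$.
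Fix such an $n$.
Then $\lambda \in k$, so the Legendre equation defines an elliptic curve $F$ over $k$, and $(x_n,y_n) \in F(k)$.

For $\tau \in \Gal(L/K)$, the conjugate isomorphism $\alpha^\tau \colon A_L \to F_L$ also sends the $K$-point $nP$ to $(x_n,y_n)$.
The homomorphism $\alpha^\tau-\alpha$ thus has infinite kernel, so it is zero.
Hence $\alpha$ descends to an isomorphism $A \cong F_K$.
\end{proof}

\begin{remark}\label{rem:kummer}
The product case does arise from K3 surfaces.
Let $X$ be the Kummer surface of a product $E \times F$ of elliptic curves, fibered over $E/\{\pm1\}$, and let $p \in F(k)$ have infinite order.
The image of $E \times \{p\}$ is a multisection which is torsion in no smooth fiber, although $\chi(\mathcal{O}_X)=2$.
This case has to be excluded from \cite[Proposition~3.1]{Bar}, whose proof needs $\chi$ to stay positive after base change to the multisection.
\end{remark}

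\subsection{Geometric specialness of punctured elliptic surfaces}

The maps in the first case below are those of \cite[Proposition~3.6]{Bar}.
The second case adapts the fiber-by-fiber construction of integral points on a punctured product of elliptic curves; compare \cite[Example~4.4]{HT}.

\begin{proposition}\label{prop:elliptic}
Let $f \colon Y \to E$ be a Jacobian elliptic fibration over an elliptic curve, with a section $P$ of infinite order.
Then $Y$ satisfies $(\star)$.
\end{proposition}
\begin{proof}
We use repeatedly that infinitely many distinct prime divisors on a variety have dense union.
By Proposition~\ref{prop:torsion} and Lemma~\ref{lem:dominant}, it suffices to treat two cases.

\smallskip
\emph{Case 1: $P(c)$ is torsion for infinitely many $c \in E^\circ$.}
Let $V$ be the complement of the zero section in $f^{-1}(E^\circ)$, and let $\Delta \subseteq V(k)$ be finite.
Apply Lemma~\ref{lem:avoid} to the pairs $(P(f(y)),y)$ with $y \in \Delta$, and replace $P$ by $NP$.
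Now every section $nP$ avoids $\Delta$.

Consider the points $s=mP(c)$, where $m \in \mathbb{Z}$ and $P(c)$ is torsion.
Each of the distinct curves $(mP)(E)$ contains infinitely many of them, so they are dense in $Y$.
Fix such a point $s=mP(c)$, let $r$ be the order of $P(c)$, and let $[i]$ denote multiplication by $i$ on $E$ with origin $c$.
The morphisms
\[ (nP)\circ[i] \colon E \to Y \setminus \Delta, \qquad i \geq 1, \quad n \equiv m \pmod r, \]
send $c$ to $s$.
The graphs of the $[i]$ are dense in $E \times E$.
So the closure of the union of our graphs contains $E \times (nP)(E)$ for infinitely many $n$, and therefore equals $E \times Y$.

\smallskip
\emph{Case 2: $Y=E \times F$ for an elliptic curve $F$.}
Let $\Delta \subseteq Y(k)$ be any finite set.
We construct a covering set through any $s=(a,b)$ with $b \notin \pr_F(\Delta)$.
Choose a smooth curve $C \subseteq E \times F$ through $c=(0,0)$ whose projections $u \colon C \to E$ and $v \colon C \to F$ are nonconstant.
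For each $i \geq 1$, only finitely many $t \in C$ satisfy $a+iu(t) \in \pr_E(\Delta)$.
Apply Lemma~\ref{lem:avoid} to the pairs $(v(t),y-b)$, with $t$ one of these points and $y \in \pr_F(\Delta)$.
It gives an $N_i \geq 1$ such that the morphisms
\[ (a+iu,\ b+nv) \colon C \to E \times F, \qquad i \geq 1, \quad n \in N_i\mathbb{Z}, \]
avoid $\Delta$.
They all send $c$ to $s$.
For fixed $i$, the graphs of the maps $b+nv$ are dense in $C \times F$.
So the closure of the union of our graphs contains $\Gamma_{a+iu} \times F$ for every $i$, and therefore equals $C \times E \times F$.
\end{proof}

To apply this to K3 surfaces, we use the following theorem of Hassett and Koll\'ar, which builds on work of Bogomolov and Tschinkel \cite{BT}.\footnote{As in \cite{Bar}, we state it over $k$. The complex case implies the general one. Descend $\pi$ to a finitely generated field $k_0$ and embed $k_0$ in $\mathbb{C}$. Since $\mathbb{C}$ is uncountable, some difference $\sigma(t)-\sigma(t')$ has infinite order. Spread $(E,\sigma,t,t')$ out over a $k_0$-variety. By N\'eron's specialization theorem \cite[Chapter~9, \S6]{Lan}, the difference still has infinite order at some closed point.}

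\begin{theorem}[{\cite[Corollary~10.9]{Has}}]\label{thm:HK}
For every elliptic fibration $\pi \colon X \to \mathbb{P}^1$ on a K3 surface, there are an elliptic curve $E$ and a morphism $\sigma \colon E \to X$, with $\pi \circ \sigma$ nonconstant, which is non-torsion in the following sense.
No integer $m \geq 1$ kills all the classes $\sigma(t)-\sigma(t') \in \Pic^0(X_b)$, where $X_b$ runs over the smooth fibers and $t,t' \in E$ lie over $b$.
\end{theorem}

\begin{corollary}\label{cor:k3}
Every elliptic K3 surface $X$ satisfies $(\star)$.
\end{corollary}
\begin{proof}
Take $\sigma \colon E \to X$ as in Theorem~\ref{thm:HK}, and let $Y$ be the minimal resolution of $X \times_{\mathbb{P}^1} E$.
Then $Y \to E$ is an elliptic fibration, and $\sigma$ provides a zero section.
Let $H$ be an ample divisor on $X$, and let $d>0$ be its degree on the fibers of $\pi$.
The class $H-d\sigma$ has degree zero on the generic fiber of $Y \to E$, so it defines a section $P$.
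If $t \in E$ lies over $b$ and $X_b$ is smooth, then
\[ P(t)=H|_{X_b}-d\,\sigma(t) \quad\text{in } \Pic^0(X_b). \]
If $mP=0$ for some $m \geq 1$, then $md$ kills all the classes $\sigma(t)-\sigma(t')$, contrary to the choice of $\sigma$.
So $P$ has infinite order, and $Y$ satisfies $(\star)$ by Proposition~\ref{prop:elliptic}.
As $Y$ dominates $X$, Lemma~\ref{lem:dominant} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:enriques}
Every Enriques surface $X$ satisfies $(\star)$.
\end{corollary}
\begin{proof}
The surface $X$ has an elliptic fibration $X \to \mathbb{P}^1$ and an \'etale double cover $X' \to X$ by a K3 surface \cite[\S\S VIII.15 and VIII.17]{BHPV}.
A general fiber of $X' \to \mathbb{P}^1$ is \'etale over a smooth curve of genus one, so the Stein factorization of this map is an elliptic fibration on $X'$.
Now apply Corollary~\ref{cor:k3} and Lemma~\ref{lem:dominant}.
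\end{proof}

\end{document}
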